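\documentclass[10pt]{article}
\usepackage[a4paper, total={6.7in, 9.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}
\newcounter{step}
\newcommand{\Step}[1]{\refstepcounter{step}\par\medskip\noindent\textbf{Step~\thestep: #1.}\ }
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Fan}{\mathrm{Fan}}
\newcommand{\Rope}{\mathrm{Rope}}

\title{A Near Optimal Algorithm for the Directed $k$ Shortest Simple Cycles Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$ Shortest Simple Cycles ($k$-SSC) problem the input is a weighted directed graph, and the task is to list its $k$ lightest simple cycles. Known algorithms run a replacement paths computation for each cycle. They take $\tilde O(kmn)$ time, or $\tilde O(mn+km\sqrt n)$ time if the graph is unweighted.\footnote{Here $n$ is the number of vertices and $m$ is the number of edges. The $\tilde O$ notation hides factors that are poly-logarithmic in $n$ and in the number of cycles or paths involved.}

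We give a Las Vegas combinatorial algorithm that runs in $\tilde O(mn+kn)$ expected time for real edge weights. The first term is the classical cost of finding one shortest cycle, and the second is the worst-case size of the output.

The same method lists all $\eta$ simple cycles of a directed graph in $O(n+m+n\eta\log n)$ expected time. To the best of our knowledge, this is the first asymptotic improvement over the $O((n+m)(\eta+1))$ algorithm of Johnson from 1975. As a function of $n$, $m$ and $\eta$, the new bound is optimal up to one logarithmic factor.
\end{abstract}

\section{Introduction}

The replacement paths (RP) problem asks how the distance from $s$ to $t$ changes when each edge of a shortest path fails in turn. One of its main uses is enumeration. The $k$ shortest \emph{walks} from $s$ to $t$ can be found in $\tilde O(m+k)$ time \cite{Epp98}. The standard way to find the $k$ shortest \emph{simple} paths, which goes back to Yen \cite{Yen71} and Lawler \cite{Law72}, makes $O(k)$ calls to an RP algorithm \cite{RZ12}.

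In directed graphs these calls are expensive. With arbitrary weights each costs $\tilde O(mn)$ time \cite{GL09}. The problem is subcubically equivalent to All Pairs Shortest Paths \cite{VW18}, so on dense graphs the recent algorithm of Alman and Vassilevska Williams \cite{AV26} brings the cost slightly below $n^3$. In unweighted graphs Roditty and Zwick \cite{RZ12} achieved $\tilde O(m\sqrt n)$ time, and Harada and Terao \cite{HT26} recently made this a deterministic $O(m\sqrt n)$. Chechik and Magen \cite{CM20} showed that $\tilde O(m\sqrt n+n^2)$ time suffices even for all targets at once. These unweighted bounds are conditionally optimal for combinatorial algorithms \cite{VW18,CM20}. A substantially faster combinatorial enumeration algorithm must therefore avoid solving RP once per output.

In this paper we do so for the problem of listing the simple cycles of a directed graph. This problem has two classical forms.

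In the \emph{ranked} form, $k$-SSC, we want the $k$ lightest cycles. Agarwal and Ramachandran \cite{AR16} solved it in $\tilde O(kmn)$ time by a reduction to shortest simple paths. In unweighted graphs the same reduction, combined with \cite{RZ12}, takes $\tilde O(mn+km\sqrt n)$ time.

In the \emph{unranked} form we want all the cycles, whose number we denote by $\eta$. Following Tiernan \cite{Tie70} and Tarjan \cite{Tar73}, Johnson \cite{Joh75} gave an $O((n+m)(\eta+1))$ time algorithm. Other algorithms of that period also spend $O(m)$ time per cycle \cite{RT75,SL76}. For undirected graphs, Birmel\'e et al.\ \cite{BFG13} removed this overhead and obtained an optimal algorithm. Their method relies on biconnected components, and for directed graphs Johnson's bound has, as far as we know, remained the best.

In both forms, then, every cycle costs at least one search of the graph, although a cycle has at most $n$ edges. We show that this search is unnecessary. Our main results are as follows.

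\begin{theorem}\label{thm:main}
There is a Las Vegas combinatorial algorithm that solves $k$-SSC in directed graphs with positive real weights in $\tilde O(mn+kn)$ expected time.
\end{theorem}

\begin{theorem}\label{thm:all}
There is a Las Vegas combinatorial algorithm that lists all $\eta$ simple cycles of a directed graph in $O(n+m+n\eta\log n)$ expected time.
\end{theorem}

Theorem~\ref{thm:main} lowers the cost per cycle by a factor of about $m$ in weighted graphs and about $m/\sqrt n$ in unweighted graphs. Theorem~\ref{thm:all} improves on Johnson's bound by a factor of $m/(n\log n)$.

The terms $kn$ and $n\eta$ cannot be avoided. Take a directed cycle with $n-j$ edges, where $j\le n/2$, and add a two-edge bypass to $j$ of its edges. The resulting graph has $2^j$ cycles, each with at least $n/2$ edges. The term $mn$ matters only when $k<m$. Since the case $k=1$ contains triangle detection, a truly subcubic combinatorial algorithm for it would give one for Boolean matrix multiplication \cite{VW18}.

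Our main tool is a procedure that we call \emph{unrolling}. It receives a graph and a list of cycles, and it builds a second graph whose walks are exactly the walks that never go around a listed cycle. Forbidding subpaths by means of the Aho--Corasick automaton \cite{AC75} is a known idea, due to Villeneuve and Desaulniers \cite{VD05}; see also \cite{AL13}. Using persistent trees as parts of a graph is an idea of Eppstein \cite{Epp98}. We add two things. First, we forbid all rotations of a cycle at a cost near linear in its length, where the automaton is quadratic. Second, we use the cycles that were already output as the forbidden list, in an order that keeps this list short.

\subsection{Simple Paths and Further Remarks}

Unrolling also applies to $k$ shortest simple paths. There it shows that a single RP-sized computation is enough unless the graph has many light cycles.

\begin{theorem}\label{thm:paths}
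Let $G$ be a directed graph with positive real weights. Let $\Delta$ be the weight of the $k$-th shortest simple path from $s$ to $t$ minus the distance from $s$ to $t$, with $\Delta=\infty$ if there are fewer than $k$ such paths. Let $c$ be the number of cycles of weight at most $\Delta$. The $k$ shortest simple paths from $s$ to $t$ can be found in $\tilde O(mn+(c+k)n)$ expected time, without knowing $\Delta$ or $c$.
\end{theorem}

We work in the word-RAM model, with words large enough to address the memory used. Weights are only added, subtracted and compared, at unit cost. Theorem~\ref{thm:main} therefore extends to arbitrary real weights without negative cycles: reweight by Bellman--Ford potentials, which preserves cycle weights, and replace each weight $w$ by the lexicographically ordered pair $(w,1)$.

Our bounds have two limitations. Unlike Johnson's algorithm, ours store the cycles they find, and we bound their total time rather than their delay. We also charge $\tilde O(n)$ time even to a cycle with few edges. It remains open whether all cycles of a directed graph can be listed in time near linear in $n+m$ plus their total length.

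\section{Preliminaries}

Graphs are directed, with no loops, parallel edges or isolated vertices. The only exception is the graph produced by unrolling, which may have parallel edges. To keep it apart from the input, we speak of its \emph{nodes} and \emph{arcs}.

We regard a walk as a word whose letters are vertices. For a word $X$, we write $|X|$ for its number of letters, $w(X)$ for its weight as a walk, and $X^-$ for $X$ without its first letter. A \emph{factor} is a nonempty contiguous subword. A word is \emph{simple} if its letters are distinct. A \emph{cycle} always means a simple cycle, and $|C|$ is its number of edges. For a set $\C$ of cycles, let $\|\C\|=\sum_{C\in\C}|C|$.

\begin{lemma}[Random Order Lemma]\label{lem:order}
Let $v_1,\dots,v_n$ be the vertices of $G$ in uniformly random order, and let $G_i=G[\{v_1,\dots,v_i\}]$. For every cycle $C$:
\begin{enumerate}
\item $\Pr[C\subseteq G_i]\le e^{-|C|(n-i)/n}$.
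\item The expected number of indices $i\in\{1,\dots,n\}$ with $C\subseteq G_{i-1}$ is less than $n/|C|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The probability is at most $(i/n)^{|C|}$. The vertices of $C$ split the other vertices into $|C|+1$ gaps of equal expected size, and the number of indices in question is the size of the last gap.
\end{proof}

We use three known tools.

\begin{lemma}[Ranking Walks \cite{Epp98}]\label{lem:epp}
Let $D$ be a directed multigraph of size $M$ with nonnegative weights. After $O(M\log M)$ preprocessing time, the walks between two given nodes can be generated in nondecreasing order of weight. The $j$-th walk and its weight are obtained in $O(\log(j+1))$ time, and its arcs can then be listed in time proportional to their number.
\end{lemma}

A \emph{rope} is a balanced binary tree whose leaves hold a sequence of items, each with a real value. Every node stores the number of leaves below it and the sum of their values. The next lemma is the usual joining and splitting of balanced trees \cite{Tar83}, made persistent by path copying \cite{DSST89}.

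\begin{lemma}[Ropes]\label{lem:rope}
For ropes with at most $r$ leaves, one can concatenate two ropes, or extract a contiguous range of a rope, in $O(\log r)$ time. The operation creates $O(\log r)$ nodes and modifies no existing node. All ropes have height $O(\log r)$.
\end{lemma}

Let $\mathcal S$ be a set of strings that includes every single letter, and let $\F$ be the set of their factors. A letter $y$ is a \emph{child} of $X\in\F$ if $Xy\in\F$. We call $X\in\F$ \emph{explicit} if it is a suffix of a string of $\mathcal S$ or has at least two children. Otherwise $X$ is \emph{implicit}, and then it has exactly one child. Every nonempty suffix of an explicit word is explicit. The \emph{parent} of an explicit word with at least two letters is its longest proper explicit prefix. The next lemma is the construction of a generalized suffix tree with suffix links.

\begin{lemma}[Suffix Tree \cite{McC76,Gus97}]\label{lem:suffix}
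If the strings of $\mathcal S$ have total length $N$ over an alphabet of size $n$, then there are $O(N)$ explicit words. In $O(N\log n)$ time one can compute all of them, each given by one occurrence in $\mathcal S$, together with pointers from every explicit $X$ with $|X|\ge2$ to its parent and to $X^-$.
\end{lemma}

\subsection{The Cycle Avoiding Walks Problem}

\begin{definition}[Laps]
A \emph{lap} of a cycle $C$ is a walk that starts at any vertex of $C$ and goes around $C$ exactly once. A walk \emph{avoids} a set of cycles $\C$ if none of its factors is a lap of a cycle of $\C$.
\end{definition}

\begin{observation}\label{obs:lap}
A walk is simple if and only if none of its factors is a lap of a cycle.
\end{observation}

Indeed, if some letter repeats, then a shortest factor that joins two occurrences of one letter is a lap.

The input of the cycle avoiding walks problem consists of:
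\begin{itemize}
\item a graph $H$ with $n$ vertices, $m$ edges and positive weights;
\item two vertices $s\ne t$, where $t$ has no outgoing edges;
\item an arbitrary set $\C$ of cycles of $H$.
\end{itemize}
The goal is to represent the walks from $s$ to $t$ that avoid $\C$ as the unconstrained walks of a small graph.

\begin{theorem}[Unrolling]\label{thm:unroll}
Let $N=n+m+\|\C\|$. In $O(N\log n)$ time one can deterministically construct a multigraph $D$ of size $O(N\log n)$, with nonnegative weights and nodes $s^*,t^*$, that has the following property. There is a weight preserving bijection between the walks from $s$ to $t$ in $H$ that avoid $\C$ and the walks from $s^*$ to $t^*$ in $D$. A walk with $r$ edges corresponds to a walk with $O(r\log n)$ arcs, and can be decoded from it in $O(r\log n)$ time.
\end{theorem}

\section{Overview}

As in the classical algorithms, we add the vertices one at a time and find each cycle when its last vertex $v$ arrives. After splitting $v$ into a source $s$ and a sink $t$, the new cycles are the simple paths from $s$ to $t$.

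Earlier algorithms enforce simplicity by deleting a prefix of the path and searching the rest of the graph again. We instead ask why a light walk from $s$ to $t$ can fail to be simple. By Observation~\ref{obs:lap}, it contains a lap of some cycle. This cycle is lighter than the walk and does not pass through $v$, so \emph{it has already been listed}. It is therefore enough to avoid the cycles we know. Theorem~\ref{thm:unroll} then leaves us with the easy problem of ranking walks.

\subsection{Algorithm Overview}

To recognize laps while reading a walk, it suffices to remember the longest suffix of the walk that runs along a cycle of $\C$. We call this suffix the \emph{state}. The walk completes a lap exactly when its state stops being simple.

A cycle $C$ has about $|C|^2$ subpaths, so there are too many states to write down. Only $O(N)$ of them are explicit, and the others form unbranched chains in a suffix tree. A step from a state $X$ to a vertex $y$ falls into one of three cases.

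\paragraph{First case -- $X$ is implicit and $y$ is its child.}
The walk advances along a chain. We do not represent such steps individually.

\paragraph{Second case -- $X$ is explicit.}
If $y$ is not a child of $X$, then the step has the same result from $X$ as from $X^-$. We keep the transitions of $X$ in a persistent tree, which we call a \emph{fan}. It is obtained from the fan of $X^-$ by changing one leaf per child.

\paragraph{Third case -- $X$ is implicit and $y$ is not its child.}
The walk leaves a chain in the middle. This is the main case, as a chain can be left at any of its positions and in many directions. Two facts make it manageable. The walk always lands at the \emph{beginning} of a chain, so only $O(N)$ states need a node. Moreover, the ways to leave from $X$ are the same as the ways to leave from $X^-$. Hence the exits along an entire chain form a contiguous range of the exits along a shorter word. We keep exits in ropes, and copy such a range with $O(\log n)$ new nodes.

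\subsection{Running Time Analysis}

Each of the $n$ stages unrolls the current list from scratch, so a cycle $C$ costs $\tilde O(|C|)$ in every stage after its discovery. For a bad order this is $\tilde O(n^2)$ in total. In a random order, however, a long cycle is completed late. By Lemma~\ref{lem:order} it takes part in fewer than $n/|C|$ further stages in expectation, so it costs $\tilde O(n)$ whatever its length. This gives Theorem~\ref{thm:all}.

\subsection{Going From All Cycles to the $k$ Shortest}

In the ranked problem we do not know the weight of the $k$-th cycle in advance. If we simply kept the $k$ lightest cycles of $G_i$, the list could be filled at every stage with long cycles that are later discarded. We use Lemma~\ref{lem:order} as a test. A cycle of the final answer is unlikely to appear at stage $i$ if it has many more than $n/(n-i)$ edges. When such a cycle does appear, we discard it along with all cycles that are at least as heavy. The list at stage $i$ then has total length $\tilde O(kn/(n-i))$, and these lengths sum to $\tilde O(kn)$.

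\section{An $\tilde O(mn+kn)$ Algorithm for $k$-SSC in Directed Graphs}

\subsection{The Unrolling Procedure}

The input is $H,s,t,\C$ as in Theorem~\ref{thm:unroll}.

\Step{Building the Dictionary}\label{step:dict}
Let $\mathcal S$ consist of the following strings:
\begin{itemize}
\item every vertex of $H$;
\item the word $xy$ for every edge $(x,y)$;
\item the \emph{doubled word} $c_1\cdots c_\ell c_1\cdots c_\ell$ for every cycle $(c_1,\dots,c_\ell)\in\C$.
\end{itemize}
The algorithm applies Lemma~\ref{lem:suffix} to $\mathcal S$. Note that every word of $\F$ is a walk, and that every lap of a cycle of $\C$ is in $\F$.

An \emph{entry word} is a word $Xy\in\F$ where $X$ is explicit. Since implicit words have exactly one child, an entry word $Z$ has a unique shortest explicit extension $\widehat Z$, possibly $Z$ itself. The map $Z\mapsto\widehat Z$ is a bijection from the entry words to the explicit words with at least two letters.

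The \emph{anchors} are the entry words and the one-letter word $s$, for which we set $\widehat s=s$. The algorithm creates a node $[Z]$ for every anchor $Z$, and a node $t^*$. It sets $s^*=[s]$.

\Step{Computing the Fans}\label{step:fans}
For a vertex $x$, the tree $\Fan(x)$ is a balanced binary search tree with one leaf for each out-neighbor $y$ of $x$. Its arcs point away from the root and have weight $0$. The leaf $y$ has an arc of weight $w(x,y)$ to $[xy]$. If $x$ has no out-neighbors, $\Fan(x)$ is a single node without arcs.

The other explicit words are processed by increasing length. The tree $\Fan(X)$ is obtained from $\Fan(X^-)$ by redirecting the arc of leaf $y$ to $[Xy]$, for every child $y$ of $X$. We write $\Fan(X)-y$ for $\Fan(X)$ with the arc of leaf $y$ removed. Every such change is made by copying the path from the root to the leaf, so older fans stay intact.

\Step{Computing the Ropes}\label{step:ropes}
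For every explicit word $X=x_1\cdots x_r$, by increasing length, the algorithm builds a rope $\Rope(X)$ with $r-1$ leaves. For $r=1$ the rope is empty. For $r\ge2$, let $Y=x_1\cdots x_p$ be the parent of $X$. Then $\Rope(X)$ is the concatenation of:
\begin{enumerate}
\item $\Rope(Y)$;
\item one new leaf, with value $w(x_p,x_{p+1})$ and an arc of weight $0$ to the root of $\Fan(Y)-x_{p+1}$;
\item the leaves $p,\dots,r-2$ of $\Rope(X^-)$, a range that may be empty.
\end{enumerate}
All rope nodes are nodes of $D$. An internal node has an arc of weight $0$ to its left subtree. It also has an arc to its right subtree, whose weight is the sum of the values in the left subtree. The descent from the root of a rope to a leaf thus weighs exactly the sum of the values of the preceding leaves.

\Step{Connecting the Anchors}\label{step:anchors}
The node $[s]$ gets an arc of weight $0$ to the root of $\Fan(s)$. Now let $Z=x_1\cdots x_{p+1}$ be an entry word with $\widehat Z=x_1\cdots x_r$. Let $q$ be the number of letters in the longest simple prefix of $\widehat Z$. If the stored occurrence of $\widehat Z$ lies in the doubled word of $C$, then $q=\min\{r,|C|\}$, and otherwise $q=r=2$. The node $[Z]$ gets the following arcs.
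\begin{enumerate}
\item[(i)] If $p+1\le\min\{q,r-1\}$, the algorithm extracts the leaves $p+1,\dots,\min\{q,r-1\}$ of $\Rope(\widehat Z)$, and adds an arc of weight $0$ to the root of the extracted rope.
\item[(ii)] If $q=r$, it adds an arc of weight $w(x_{p+1}\cdots x_r)$ to the root of $\Fan(\widehat Z)$.
\item[(iii)] If $x_{p+1}=t$, it adds an arc of weight $0$ to $t^*$.
\end{enumerate}
This completes the construction of $D$.

\subsection{The Main Algorithm}

The input is the graph $G$ and the number $k$.

\Step{Ordering the Vertices}\label{step:order}
The algorithm picks a uniformly random order $v_1,\dots,v_n$ and defines $G_i$ as in Lemma~\ref{lem:order}. It sets
\[
h_i=\min\Big\{n,\ \frac{n\ln(2k)}{n-i}\Big\}\quad\text{for }0\le i<n,\qquad h_n=n .
\]
Let $H_i$ be $G_i$ with $v_i$ split into a vertex $s$, which takes its outgoing edges, and a vertex $t$, which takes its incoming edges. The simple paths from $s$ to $t$ in $H_i$ are the cycles of $G_i$ through $v_i$, and we identify the two. The cycles of $H_i$ are the cycles of $G_{i-1}$.

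To \emph{open stage $i$ with a list $\C$} means to unroll $(H_i,s,t,\C)$ and apply Lemma~\ref{lem:epp} to the result. We can then generate walks in nondecreasing order of weight. A walk is decoded only after its weight has been found acceptable.

\Step{Finding the Threshold}\label{step:threshold}
The algorithm starts with a list $\Ls=\varnothing$ and a threshold $\theta=\infty$. For $i=1,\dots,n$ it does the following.
\begin{enumerate}
\item[(a)] Open stage $i$ with $\Ls$. Generate the walks of weight less than $\theta$, and add them to $\Ls$.
\item[(b)] Interrupt (a) as soon as it has added $k$ walks, or has added a walk with more than $h_i$ edges. In either case, set $\theta$ to the weight of the last walk added.
\item[(c)] If $|\Ls|\ge k$, set $\theta$ to the minimum of $\theta$ and the $k$-th smallest weight in $\Ls$.
\item[(d)] Remove from $\Ls$ all cycles of weight at least $\theta$.
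\end{enumerate}

\Step{Collecting Ties and Outputting the Results}\label{step:ties}
If $\theta=\infty$, the algorithm outputs $\Ls$. Otherwise it passes over the stages once more, with $\Ls$ and $\theta$ fixed. It opens stage $i$ with the cycles of $\Ls$ that lie in $G_{i-1}$, generates the walks of weight at most $\theta$, and collects those of weight exactly $\theta$. As soon as $k-|\Ls|$ walks have been collected in total, it outputs them together with $\Ls$, sorted by weight, and stops. If the pass ends before that, the algorithm restarts from Step~\ref{step:order}.

\section{Proof of Correctness}

We first show that the unrolling procedure is \emph{complete}, meaning that every walk avoiding $\C$ appears in $D$, and \emph{sound}, meaning that nothing else appears and nothing appears twice. We then turn to the main algorithm.

\subsection{The States}

For a walk $W$ in $H$, its \emph{state} $\sigma(W)$ is the longest suffix of $W$ that belongs to $\F$. For $X\in\F$ and an out-neighbor $y$ of the last letter of $X$, let $\delta(X,y)=\sigma(Xy)$. Since all edges are in $\F$, the word $\delta(X,y)$ has at least two letters.

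\begin{claim}\label{cl:states}
Let $Wy$ and $Xy$ be walks, with $X\in\F$.
\begin{enumerate}
\item $\sigma(Wy)=\delta(\sigma(W),y)$.
\item If $y$ is a child of $X$, then $\delta(X,y)=Xy$. Otherwise $|X|\ge2$ and $\delta(X,y)=\delta(X^-,y)$.
\item If $X$ is explicit, or $y$ is not a child of $X$, then $\delta(X,y)$ is an entry word.
\end{enumerate}
\end{claim}
\begin{proof}
Write $\sigma(Wy)=Yy$. Then $Y\in\F$ is a suffix of $W$, and hence of $\sigma(W)$. This gives the first item. The second follows from the definition, since every out-neighbor of a vertex is a child of it.

For the third, write $\delta(X,y)=Yy$, where $Y$ is a nonempty suffix of $X$. We need to show that $Y$ is explicit. This holds if $X$ is explicit. Otherwise $X$ has a child $z$, and $z\ne y$ by assumption. Then $Yz$ is a factor of $Xz$, so $Y$ has the two children $y$ and $z$.
\end{proof}

\begin{claim}\label{cl:simple}
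A walk avoids $\C$ if and only if the states of all its prefixes are simple.
\end{claim}
\begin{proof}
Suppose a prefix ends with a lap of a cycle of $\C$. The lap is in $\F$, so it is a suffix of the state of this prefix, and that state is not simple. Conversely, a word of $\F$ that is not simple is a factor of the doubled word of some $C\in\C$ and has more than $|C|$ letters. It therefore begins with a lap of $C$.
\end{proof}

\subsection{The Fans and the Ropes}

Let $X\in\F$ end with the letter $x$. We say that a fan \emph{represents} $X$ if, for every out-neighbor $y$ of $x$, its leaf $y$ has an arc of weight $w(x,y)$ to $[\delta(X,y)]$. It \emph{represents $X$ without $z$} if the same holds for all $y\ne z$, and the leaf $z$ has no arc.

\begin{claim}\label{cl:gadgets}
Let $X=x_1\cdots x_r$ be explicit. Then $\Fan(X)$ represents $X$. For $1\le i<r$, leaf $i$ of $\Rope(X)$ has value $w(x_i,x_{i+1})$ and points to a fan that represents $x_1\cdots x_i$ without $x_{i+1}$.
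\end{claim}
\begin{proof}
We use induction on $r$. The case $r=1$ is immediate, so let $r\ge2$. By Claim~\ref{cl:states}(2), the maps $\delta(X,\cdot)$ and $\delta(X^-,\cdot)$ differ only at the children of $X$. Step~\ref{step:fans} sets these leaves correctly, so $\Fan(X)$ represents $X$.

Let $x_1\cdots x_p$ be the parent of $X$. For $i\le p$, the statement on leaf $i$ follows from the induction hypothesis for the parent. For $p<i<r$, the word $x_1\cdots x_i$ is implicit and its only child is $x_{i+1}$. Hence
\[
\delta(x_1\cdots x_i,\,y)=\delta(x_2\cdots x_i,\,y)\qquad\text{for all out-neighbors } y\ne x_{i+1}.
\]
Leaf $i$ of $\Rope(X)$ is leaf $i-1$ of $\Rope(X^-)$. By induction, this leaf has value $w(x_i,x_{i+1})$ and its fan represents $x_2\cdots x_i$ without $x_{i+1}$. By the equality above, the same fan represents $x_1\cdots x_i$ without $x_{i+1}$.
\end{proof}

\subsection{The Walks of $D$}

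\begin{definition}[Moves]
A \emph{move} from an anchor $Z$ is a pair $(X,y)$ such that:
\begin{itemize}
\item $Z$ is a prefix of $X$, and $X$ is a prefix of $\widehat Z$;
\item $y$ is an out-neighbor of the last letter of $X$;
\item $Xy$ is not a prefix of $\widehat Z$.
\end{itemize}
The move \emph{spells} the letters of $Xy$ that follow $Z$, and its weight is $w(Xy)-w(Z)$. It \emph{leads to} $\delta(X,y)$. It is \emph{legal} if $X$ is simple.
\end{definition}

If $X\ne\widehat Z$, then $X$ is implicit and $y$ is not its child. So by Claim~\ref{cl:states}(3), every move leads to an anchor. A \emph{segment} of $D$ is a walk with at least one arc that starts and ends at anchor nodes and has no anchor node in its interior.

\begin{claim}\label{cl:segments}
The segments that start at $[Z]$ are in bijection with the legal moves from $Z$. A segment has the weight of its move, ends at the node of the anchor to which the move leads, and has $O(\log n)$ arcs.
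\end{claim}
\begin{proof}
For $Z=s$ this follows from Claim~\ref{cl:gadgets}. Otherwise, use the notation of Step~\ref{step:anchors}.

A segment that begins with arc (i) descends in a rope to a position $i$ with $p+1\le i\le\min\{q,r-1\}$. There is exactly one descent for each such $i$, and its weight is $w(x_{p+1}\cdots x_i)$. By Claim~\ref{cl:gadgets}, the segment then descends in a fan to an out-neighbor $y\ne x_{i+1}$ of $x_i$, pays $w(x_i,y)$, and ends at $[\delta(x_1\cdots x_i,y)]$. These are exactly the legal moves with $X\ne\widehat Z$.

In the same way, the segments that begin with arc (ii) are the legal moves with $X=\widehat Z$. Arc (iii) begins no segment. Finally, fans have at most $n$ leaves and ropes have at most $2n$, so both have height $O(\log n)$.
\end{proof}

A \emph{parsing} of a walk $W$ that starts at $s$ is a sequence of moves that spells the letters of $W$ after the first. Its first move is from $s$, and each later move is from the anchor to which the previous one leads.

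\begin{claim}\label{cl:parse}
Every walk $W$ from $s$ to $t$ has exactly one parsing. All moves of this parsing are legal if and only if $W$ avoids $\C$.
\end{claim}
\begin{proof}
Suppose the moves chosen so far cover a proper prefix $W'$ of $W$ and lead to the anchor $Z=\sigma(W')$. Initially this holds with $W'=Z=s$.

The next move $(X,y)$ is forced. The word $X$ must extend $Z$ along $\widehat Z$ for as long as $W$ does, and $y$ must be the following letter of $W$. This letter exists. Indeed, $t$ lies on no cycle, so the only words of $\F$ that contain $t$ are $t$ itself and the edges into $t$. Hence no letter of $\widehat Z$ after $Z$ is $t$, whereas $W$ ends with $t$.

By Claim~\ref{cl:states}(1) and (2), the states met during the move are the prefixes of $X$ from $Z$ up to $X$, and the state after it is $\delta(X,y)$. By induction, the parsing exists and is unique.

Every state of a proper prefix of $W$ is thus a prefix of the word $X$ of some move, and each such $X$ is itself one of these states. The state of $W$ is an edge into $t$, which is simple. So all states are simple if and only if all moves are legal, and Claim~\ref{cl:simple} completes the proof.
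\end{proof}

\paragraph{Proof of Completeness.}
Let $W$ be a walk from $s$ to $t$ with $r$ edges that avoids $\C$. By Claim~\ref{cl:parse}, its parsing consists of at most $r$ legal moves, and it ends at an anchor whose last letter is $t$. By Claim~\ref{cl:segments}, the corresponding segments, followed by arc (iii), form a walk from $s^*$ to $t^*$. This walk has weight $w(W)$ and $O(r\log n)$ arcs.

\paragraph{Proof of Soundness.}
A walk from $s^*$ to $t^*$ splits uniquely into segments followed by an arc of type (iii). By Claim~\ref{cl:segments}, it gives a sequence of legal moves, and this sequence is a parsing of a walk $W$ from $s$ to $t$. By Claim~\ref{cl:parse}, $W$ avoids $\C$. Since $W$ has only one parsing, no other walk of $D$ gives $W$. This establishes the bijection of Theorem~\ref{thm:unroll}.

\subsection{The Main Algorithm}

Let $\lambda$ be the $k$-th smallest cycle weight in $G$, counted with multiplicity. Set $\lambda=\infty$ if $G$ has fewer than $k$ cycles.

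\begin{claim}\label{cl:stage}
Suppose stage $i$ is opened with the list of all cycles of $G_{i-1}$ of weight less than $\theta$. Then the walks of weight at most $\theta$ that it generates are exactly the cycles of $G_i$ through $v_i$ of weight at most $\theta$, each appearing once.
\end{claim}
\begin{proof}
Simple paths avoid every list, so all these cycles are generated, once each. Now let $W$ be a walk from $s$ to $t$ in $H_i$ that is not simple and has $w(W)\le\theta$. By Observation~\ref{obs:lap}, it contains a lap of a cycle $C$ of $G_{i-1}$. The first edge of $W$ is not on this lap and has positive weight, so $w(C)<\theta$. Hence $C$ is on the list, and $W$ is not generated.
\end{proof}

\begin{claim}\label{cl:invariant}
After iteration $i$ of Step~\ref{step:threshold}, the list $\Ls$ consists of exactly the cycles of $G_i$ of weight less than $\theta$, and $|\Ls|<k$. For every $j\le i$, each cycle of $\Ls$ that lies in $G_j$ has at most $h_j$ edges.
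\end{claim}
\begin{proof}
We use induction on $i$, and note that $\theta$ never increases. By Claim~\ref{cl:stage}, part (a) generates the new cycles in nondecreasing order of weight. If it is interrupted, then by (b) every new cycle that was not generated has weight at least the updated $\theta$. So after (d) the list is as claimed, and (c) ensures that $|\Ls|<k$.

A new cycle with more than $h_i$ edges triggers (b) and is then removed in (d). A cycle of $\Ls$ that lies in $G_j$ was added in some iteration $j'\le j$, so it has at most $h_{j'}\le h_j$ edges.
\end{proof}

\begin{claim}\label{cl:output}
Whenever Step~\ref{step:ties} produces an output, the output is correct and $\theta=\lambda$. Conversely, if $\theta=\lambda$ at the end of Step~\ref{step:threshold}, then Step~\ref{step:ties} produces an output.
\end{claim}
\begin{proof}
By Claim~\ref{cl:invariant}, $\Ls$ is the set of all cycles of $G$ of weight less than $\theta$, and $|\Ls|<k$. If $\theta=\infty$, then $\Ls$ contains every cycle and $\lambda=\infty$.

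Otherwise, by Claim~\ref{cl:stage}, the second pass meets every cycle of weight exactly $\theta$ once, unless it stops earlier. It produces an output if and only if at least $k$ cycles have weight at most $\theta$. Since $|\Ls|<k$, this is equivalent to $\theta=\lambda$. In that case the output is a set of $k$ lightest cycles.
\end{proof}

\begin{claim}\label{cl:prob}
With probability at least $1/2$, Step~\ref{step:threshold} ends with $\theta=\lambda$.
\end{claim}
\begin{proof}
Claim~\ref{cl:invariant} implies that the final $\theta$ is at most $\lambda$. It remains to bound the probability that $\theta$ ever drops below $\lambda$.

Call a cycle $C$ \emph{early} if $C\subseteq G_i$ and $|C|>h_i$ for some $i$. Fix $C$, and let $i$ be the largest index with $h_i<|C|$. If there is no such index, $C$ cannot be early. Otherwise $h_i<n$, so $h_i=n\ln(2k)/(n-i)$. If $C$ is early then $C\subseteq G_i$, and by Lemma~\ref{lem:order} this has probability at most $e^{-h_i(n-i)/n}=1/(2k)$. Fewer than $k$ cycles have weight less than $\lambda$. So with probability at least $1/2$, none of them is early.

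Whenever the algorithm lowers $\theta$, the new value is either the weight of an early cycle or the largest weight among $k$ distinct cycles. In the event above, both are at least $\lambda$.
\end{proof}

\section{Running Time Analysis}

\begin{claim}\label{cl:unrolltime}
The unrolling procedure runs in $O(N\log n)$ time, and a walk with $r$ edges can be decoded in $O(r\log n)$ time.
\end{claim}
\begin{proof}
The strings of $\mathcal S$ have total length $O(N)$. By Lemma~\ref{lem:suffix}, Step~\ref{step:dict} takes $O(N\log n)$ time and there are $O(N)$ explicit words and entry words.

Step~\ref{step:fans} builds the fans of single vertices in $O((n+m)\log n)$ time. It then copies one root-to-leaf path for each remaining entry word.

Steps~\ref{step:ropes} and~\ref{step:anchors} perform, for each explicit word, one fan update and $O(1)$ operations on ropes with at most $2n$ leaves. The weight of arc (ii) is the sum of the values in a range of $\Rope(\widehat Z)$. By Lemma~\ref{lem:rope}, all of this takes $O(\log n)$ time per word.

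To decode a segment, we obtain the position at which it leaves the rope from the stored leaf counts, and the letter $y$ from the leaf of the fan. The other letters of the move are read from the stored occurrence of $\widehat Z$.
\end{proof}

The size of $D$ is bounded by its construction time, so this completes the proof of Theorem~\ref{thm:unroll}.

\begin{claim}\label{cl:maintime}
One execution of Steps~\ref{step:order}--\ref{step:ties} takes $O\big((mn+kn\log n\log(2k))\log n\log(nk)\big)$ time.
\end{claim}
\begin{proof}
In both passes, stage $i$ is opened with fewer than $k$ cycles, each with at most $h_{i-1}\le h_i$ edges (Claim~\ref{cl:invariant}). By Theorem~\ref{thm:unroll} and Lemma~\ref{lem:epp}, opening it takes $O((m+kh_i)\log n\log(nk))$ time.

In Step~\ref{step:threshold}, stage $i$ decodes at most $k$ walks. All of them are simple, and all but the last have at most $h_i$ edges. Generating and decoding them, and updating $\Ls$, fits within the same bound.

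Step~\ref{step:ties} decodes at most $k$ walks in total, namely cycles of $\Ls$ and the collected ties. It generates at most one further walk per stage. Together with the output, this takes $O(kn\log n+k\log k)$ time.

The claim follows by summing over the stages, since
\[
\sum_{i=1}^n h_i\le n+n\ln(2k)\sum_{j=1}^{n-1}\frac1j=O(n\log n\log(2k)).\qedhere
\]
\end{proof}

By Claims~\ref{cl:output} and~\ref{cl:prob}, the output is always correct and the expected number of executions is at most two. This proves Theorem~\ref{thm:main}.

\section{Listing All Cycles and Listing Simple Paths}

In the unranked problem no ranking of walks and no threshold are needed, and only one logarithmic factor remains.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We compute the strongly connected components in $O(n+m)$ time and treat each nontrivial component separately. It suffices to prove a bound of $O(n\eta\log n)$ for a strongly connected graph with $n\ge2$ vertices and $\eta$ cycles.

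If $m\le2n$, Johnson's algorithm \cite{Joh75} already takes $O(n\eta)$ time. So assume that $m>2n$. An ear decomposition of the graph has $m-n+1$ ears, counting the initial cycle, and each ear creates a new cycle. Hence $\eta>m/2$.

Give all edges weight $1$ and pick a random vertex order. Let $\C_i$ be the set of all cycles of $G_i$. For $i=1,\dots,n$, unroll $(H_i,s,t,\C_{i-1})$. By Observation~\ref{obs:lap}, the walks from $s^*$ to $t^*$ in $D$ are in bijection with $\C_i\setminus\C_{i-1}$. Delete the nodes of $D$ that cannot reach $t^*$, and list these walks by backtracking from $s^*$. Every partial walk extends to a complete one, so this costs $O(|C|\log n)$ time for each new cycle $C$.

The total time is
\[
O\Big(\Big(nm+n\eta+\sum_{i=1}^n\|\C_{i-1}\|\Big)\log n\Big).
\]
By Lemma~\ref{lem:order}, each cycle $C$ contributes less than $|C|\cdot n/|C|=n$ to the expectation of the sum. Since $m<2\eta$, the expected time is $O(n\eta\log n)$.
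\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Delete the edges that leave $t$. This does not change the simple paths from $s$ to $t$, and it does not increase $c$. Let $d$ be the distance from $s$ to $t$, which we may assume is finite.

For $j=1,2,4,\dots$, run the algorithm of Theorem~\ref{thm:main} with $j$ in place of $k$. It returns the $j$-th smallest cycle weight $\theta$ and the list $\Ls$ of all cycles lighter than $\theta$. Unroll $(G,s,t,\Ls)$, and generate in nondecreasing order up to $k$ walks of weight less than $d+\theta$. Stop if $k$ walks were generated or if $\theta=\infty$.

Every generated walk $W$ is simple. Otherwise it contains a lap of a cycle $C$, and removing this lap leaves a walk from $s$ to $t$. Then $w(C)\le w(W)-d<\theta$, so $C\in\Ls$, contradicting the fact that $W$ avoids $\Ls$. Conversely, every simple path avoids $\Ls$. The generated walks are therefore the shortest simple paths, in order.

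Once $j>c$, we have $\theta>\Delta$ or $\theta=\infty$, so the algorithm stops. Round $j$ takes $\tilde O(mn+jn+kn)$ expected time, and the theorem follows by summing over the rounds.
\end{proof}

\end{document}
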